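\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Continuously varying exponents for KPZ growth\\ with Brownian initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the KPZ fixed point started from a Brownian motion with diffusion coefficient $2\sigma^2$, a family of initial conditions which contains the flat and the stationary case. We prove that different values of $\sigma$ have different critical exponents. For every $k$ we determine the decay exponent of the probability that $k$ neighbouring pieces of the initial interface all have descendants at a large time. For $k\ge2$ it is a continuous and strictly decreasing function of $\sigma$, and for $k=2$ it equals $\frac{2\pi}{3\arctan\sqrt{1+2\sigma^2}}-\frac13$. We also obtain the exponent for shocks of small mass, and a formula for deterministic initial profiles of diffusive growth.
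\end{abstract}

\sloppy

\section{Introduction}
On large scales, a one-dimensional interface in the Kardar--Parisi--Zhang (KPZ) class evolves by a variational principle. Starting from a profile $h$, its height at time $T$ is
\begin{equation}\label{eq:var}
\mathfrak h_T(y)=\max_{x\in\R}\{h(x)+\cL(x,0;y,T)\},
\end{equation}
where $\cL$ is the directed landscape of Dauvergne, Ortmann and Vir\'ag~\cite{DOV22}. This Markov process is the KPZ fixed point of Matetski, Quastel and Remenik~\cite{MQR21}, see~\cite{NQR20}.

An initial condition which is invariant under Brownian scaling remains visible at all times. Chhita, Ferrari and Spohn~\cite{CFS18} showed that spatially homogeneous random initial data lead to
\begin{equation}\label{eq:ic}
h(x)=\sqrt2\,\sigma B(x),\qquad\sigma\ge0,
\end{equation}
with $B$ a standard two-sided Brownian motion independent of $\cL$. The distribution function $F^{(\sigma)}$ of $\mathfrak h_1(0)$ is explicit in the flat case $\sigma=0$ and in the stationary case $\sigma=1$. For general $\sigma$, Ferrari and Vet\H o~\cite{FV21} proved the prediction of Meerson and Schmidt~\cite{MS17} that $\ln(1-F^{(\sigma)}(s))\sim-\frac43(1+3\sigma^4)^{-1/2}s^{3/2}$. In these results $\sigma$ changes distributions and constants, while the scaling exponents $1/3$ and $2/3$ and the tail exponent $3/2$ stay the same. The question addressed here is whether the subclasses \eqref{eq:ic} also differ in their critical exponents.

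We look at the maximizers in \eqref{eq:var}. Call $x$ a \emph{root} at time $T$ if it attains the maximum for some $y$, and let $\cR_T$ be the set of roots. This set shrinks as $T$ grows. If pieces of the initial line are occupied by different species and each $y$ inherits the species of its root, one obtains the scaling limit of competing growth. The boundaries between species are the competition interfaces, or second class particles~\cite{FP05,RV21}. Thus $k$ neighbouring species coexist as long as $k+1$ interfaces do not meet.

The known exponents of this kind concern geodesics with prescribed endpoints or directions. The coalescence time of two infinite geodesics has tail exponent $2/3$~\cite{BSS19}, and the probability that two points share a root is related to the height covariance in~\cite{GQX26,Zha26}. Hammond~\cite{Ham20} bounded the probability of $k$ disjoint geodesics between two short intervals, and Dauvergne and Syed~\cite{DS26} identified the corresponding exponents in the directed landscape. Dauvergne~\cite{Dau23} computed the dimensions of the sets of points from which several disjoint geodesics emanate. The result closest to ours is due to Ganguly, Schweinsberg and Shuai, see Theorem~6.1 of~\cite{GSS25}: three infinite geodesics started at spacing $\eps$ stay disjoint for unit time with probability at most $C\eps^{5/2}\ln^{52}(1/\eps)$. By the duality between geodesics and interfaces~\cite{Bha23}, this corresponds to an upper bound for two species at $\sigma=1$.

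In this paper we find the coexistence exponent for every number of species and every $\sigma\ge0$, see Theorem~\ref{thm:main}. As soon as there are two species, it varies continuously with $\sigma$ and determines $\sigma$. In the language of critical phenomena, \eqref{eq:ic} is a line of boundary fixed points with continuously varying exponents. We are not aware of an earlier proof or prediction of this. The coexistence probability turns out to have three factors. The first one is the cost of having $k$ disjoint geodesics leave a unit interval, and it does not involve $h$. The other two, one for each side of the interval, are the probabilities that the largest eigenvalue of a $k\times k$ Hermitian Brownian motion stays below $-h$. Theorem~\ref{thm:det} states this for a deterministic profile. A Brownian profile acts as one more non-colliding particle, with its own diffusion coefficient. It is a classical observation of Fisher and Gelfand~\cite{FG88} that such dissimilar walkers have continuously varying exponents.

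The first difficulty in the proof is that the points $y$ at which the species survive are not prescribed. Their territories may be arbitrarily small, so estimates for fixed endpoints do not suffice. For the upper bound we use the last passage representation of the Airy sheet, in the spirit of~\cite{SV21}, and show that boundedly many lines serve all $y$ at once, up to an error which is an arbitrarily high power of $1/T$. These lines can be replaced by Brownian motions thanks to~\cite{Dau24}. Disjointness of geodesics was translated into events for line ensembles before in~\cite{Ham20,Dau23,GSS25,DS26}.

The second difficulty is the lower bound, since no exact formula is available for general $\sigma$. We test the landscape from the future with the stationary horizon of~\cite{BSS24}. Its invariance makes the problem exactly Brownian, whatever the initial profile is.

After the statements below, Section~\ref{s:airy} reduces the study of the roots to Brownian last passage percolation, and Section~\ref{s:bm} deals with ordered Brownian motions below a barrier. Section~\ref{s:random} contains the two bounds and the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}. Theorem~\ref{thm:det} is proved in Section~\ref{s:det}.

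\paragraph{Main results}
Fix $k\ge1$ and disjoint non-empty open intervals $I_1,\dots,I_k\subset(-1,1)$, numbered from left to right. The \emph{coexistence event} $\cC_T$ is the event that for each $i$ there is a $y$ for which all maximizers in \eqref{eq:var} lie in $I_i$. Let $N_T$ be the number of points of $\cR_T\cap[-1,1]$, so that $\cC_T\subset\{N_T\ge k\}$. Consider the cone
\begin{equation}\label{eq:cone}
\cK_{k,\sigma}=\{z\in\R^{k+1}:\ \sigma z_0>z_1>\dots>z_k\}.
\end{equation}
Let $\lambda_k(\sigma)>0$ be the degree of the positive homogeneous harmonic function on $\cK_{k,\sigma}$ which vanishes on the boundary. Equivalently, $\lambda_k(\lambda_k+k-1)$ is the first Dirichlet eigenvalue of the intersection of $\cK_{k,\sigma}$ with the unit sphere.

\begin{theorem}\label{thm:main}
Let $h=\sqrt2\sigma B$ with $\sigma\ge0$. As $T\to\infty$, both $\P(\cC_T)$ and $\P(N_T\ge k)$ are equal to
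\begin{equation}\label{eq:main}
T^{-\frac23\alpha_k(\sigma)+o(1)},\qquad\text{where}\quad\alpha_k(\sigma)=\lambda_k(\sigma)-\frac{k(k-1)}4 .
\end{equation}
One has $\alpha_1(\sigma)=1$ and
\begin{equation}\label{eq:alpha2}
\alpha_2(\sigma)=\frac{\pi}{\arctan\sqrt{1+2\sigma^2}}-\frac12 .
\end{equation}
For every $k\ge2$ the function $\alpha_k$ is continuous and strictly decreasing on $[0,\infty)$, with
\begin{equation}\label{eq:values}
\alpha_k(0)=\frac{k(3k+1)}4,\qquad\alpha_k(1)=\frac{k(k+3)}4,\qquad\lim_{\sigma\to\infty}\alpha_k(\sigma)=1+\frac{k(k-1)}4 .
\end{equation}
\end{theorem}

For instance, two species coexist with probability $T^{-7/3+o(1)}$ on a flat substrate and $T^{-5/3+o(1)}$ on a stationary one. The value $\alpha_2(1)=5/2$ agrees with the upper bound of~\cite{GSS25}. These two solvable cases are exceptional: if $\sigma^2$ is rational and different from $0$ and $1$, then $\alpha_2(\sigma)$ is transcendental. Indeed, the angle $\theta=\arctan\sqrt{1+2\sigma^2}$ has $\cos2\theta=-\sigma^2/(1+\sigma^2)$, so $\theta/\pi$ is irrational by Niven's theorem and then transcendental by the Gelfond--Schneider theorem. Our method gives the exponents only; it does not determine the factor $T^{o(1)}$.

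The slope of $\mathfrak h_T$ can be viewed as a Burgers velocity field. The interval between two consecutive roots is then the part of the initial line absorbed by one shock, and its length is the mass of that shock.

\begin{theorem}\label{thm:gap}
Let $h=\sqrt2\sigma B$ with $\sigma\ge0$. The set $\cR_1$ is almost surely locally finite. The expected number $\Gamma(\eps)$ of points of $\cR_1\cap[0,1)$ which are within distance $\eps$ of the next point of $\cR_1$ satisfies
\begin{equation}
\lim_{\eps\to0}\frac{\ln\Gamma(\eps)}{\ln\eps}=\frac{\pi}{\arctan\sqrt{1+2\sigma^2}}-\frac32 .
\end{equation}
\end{theorem}

This exponent takes every value in $(\frac12,\frac52]$. Its limit $\frac12$ as $\sigma\to\infty$ is the small shock exponent of the Burgers equation without noise and with white noise initial velocity~\cite{Gro89,AE95}.

Let $U(u)$, $u\ge0$, be a $k\times k$ Hermitian Brownian motion with $U(0)=0$ and $\E|U_{ij}(u)|^2=2u$, and let $\Lambda_k(u)$ be its largest eigenvalue.

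\begin{theorem}\label{thm:det}
Let $h:\R\to\R$ be continuous, with $h(x)=O(|x|^{1/2+\delta})$ as $|x|\to\infty$ for every $\delta>0$. Suppose that for some $\gamma_+,\gamma_-\in[0,\infty)$,
\begin{equation}\label{eq:q}
q_\pm(r):=\P\big(\Lambda_k(u)+h(\pm u)\le0\text{ for all }u\in[1,r]\big)=r^{-\gamma_\pm+o(1)}
\end{equation}
as $r\to\infty$. Then both $\P(\cC_T)$ and $\P(N_T\ge k)$ are equal to $T^{-\frac23\alpha+o(1)}$, where
\begin{equation}\label{eq:det}
\alpha=\frac{k(k-1)}4+\gamma_-+\gamma_+ .
\end{equation}
\end{theorem}

At the end of Section~\ref{s:det} we check \eqref{eq:q} for $h(x)=c\sqrt{|x|}$ and for almost every frozen Brownian profile.

\section{Maximizers of the Airy sheet plus a function}\label{s:airy}

This section shows that $k$ nearby roots force an event for finitely many independent Brownian motions. We first fix the notation for the whole paper. Put
\begin{equation}
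d=\frac{k(k-1)}2,\qquad R=T^{2/3},\qquad\ell=\ln R,\qquad M=R^{2\eta},
\end{equation}
where $\eta\in(0,1/10)$ is fixed and is sent to $0$ at the very end. We always take $R$ large. A continuous profile $h$ is \emph{regular} if
\begin{equation}\label{eq:regular}
|h(x)|\le R^{1/2+\eta}(1+|x|/R)\quad\text{for all }x\in\R .
\end{equation}
An event is \emph{negligible} if its probability is $O(R^{-K})$ for every $K$. We write $p\lesssim q$ if, for all $\rho,K>0$,
\begin{equation}
p\le R^\rho q+R^{-K}\quad\text{for all large }R .
\end{equation}
In Sections~\ref{s:airy}--\ref{s:random}, constants and thresholds for $R$ may depend on all fixed parameters, but they are uniform over the profiles and barriers considered. The relation $\lesssim$ is transitive. It is preserved by averaging, by products of bounded quantities, and by multiplying either side by $R^{o(1)}$.

By $W=(W_1,W_2,\dots)$ we denote independent two-sided Brownian motions with variance $2$ per unit time. If $\phi$ is deterministic and $\int|\phi'|^2\le C$, then the Cameron--Martin density of $W+\phi$ has bounded moments of every order. Truncating it at $R^\rho$ gives, uniformly over events $E$ which depend on increments,
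\begin{equation}\label{eq:CM}
\P(W+\phi\in E)\lesssim\P(W\in E).
\end{equation}

Let $f=(f_1,f_2,\dots)$ be continuous functions, called lines. A \emph{path} from $(s,j)$ to $(x,i)$, where $j\ge i$, is given by times $s=t_j\le t_{j-1}\le\dots\le t_{i-1}=x$. It occupies line $l$ during $[t_l,t_{l-1}]$ and has weight $\sum_{l=i}^j(f_l(t_{l-1})-f_l(t_l))$. The maximal weight is denoted by $f[(s,j)\to(x,i)]$. Adding one function $\phi$ to all lines adds $\phi(x)-\phi(s)$ to it. By~\cite{OY02},
\begin{equation}\label{eq:OY}
\big(W[(0,k)\to(u,1)]\big)_{u\ge0}\stackrel{\rm d}=\big(\Lambda_k(u)\big)_{u\ge0}.
\end{equation}

The continuous process $\cS(y,x)=R^{-1/2}\cL(Rx,0;Ry,T)$ is an Airy sheet; in particular its law does not depend on $T$. We use the following known facts.
\begin{itemize}
\item[(S1)] The law of $\cS(y,x)+(x-y)^2$ is invariant under translations of $\R^2$ and under exchanging $x$ and $y$. For $y<y'$, the function $x\mapsto\cS(y',x)-\cS(y,x)$ is non-decreasing. See Sections~9 and~10 of~\cite{DOV22} and Proposition~1.23 of~\cite{DV21}.
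\item[(S2)] For all $x,y$ one has $|\cS(y,x)+(x-y)^2|\le\Xi\ln^2(2+|x|+|y|)$, with a random variable $\Xi$ all of whose moments are finite. See Corollary~10.7 of~\cite{DOV22}.
\item[(S3)] An Airy sheet can be coupled with the parabolic Airy line ensemble $\cP=(\cP_1,\cP_2,\dots)$ so that $\cS(0,\cdot)=\cP_1$ and, almost surely, for all rational $y>0$, $x$ and $x'$,
\[
\cS(y,x')-\cS(y,x)=\lim_{n\to\infty}\big(\cP[p_n\to(x',1)]-\cP[p_n\to(x,1)]\big),
\]
where $p_n=(-\sqrt{n/(2y)},n)$. See Section~8 of~\cite{DOV22}.
\item[(S4)] The ensemble $\cP_j(x)+x^2$ is stationary in $x$. For every $m$, the law of $(\cP_j-\cP_j(0))_{j\le m}$ on $[0,2]$ has a bounded density with respect to that of $(W_j)_{j\le m}$. See Corollary~1.3 of~\cite{Dau24}.
\end{itemize}

\begin{lemma}\label{lem:local}
Outside a negligible event, the following holds for all regular $h$ and all $y\in\R$. If $x\in[-1,1]$ maximizes $h+\cL(\cdot,0;y,T)$ over $[-4RM,4RM]$, then $|y|\le RM$, and every point outside $[-4RM,4RM]$ gives a strictly smaller value than $x$.
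\end{lemma}

\begin{proof}
Divide the space variables by $R$, so that still $|x|\le1$, and put $g(y,x)=R^{-1/2}h(Rx)+\cS(y,x)$. By \eqref{eq:regular} and (S2), outside a negligible event,
\[
|g(y,x')+(x'-y)^2|\le2R^\eta(1+|x'|+|y|)\quad\text{for all }x',y .
\]
If $|y|>M$, then $x'=M\operatorname{sgn}y$ satisfies
\[
g(y,x')-g(y,x)\ge(M-1)(|y|-1)-12R^\eta|y|>0,
\]
contrary to the choice of $x$. Hence $|y|\le M$. For $|x'|>4M$ we then have $g(y,x)-g(y,x')\ge\frac14|x'|^2-6R^\eta|x'|>0$.
\end{proof}

Let $w=R^{1-5\eta}$. Define $E_m(h)$ to be the set of $f=(f_1,\dots,f_m)$ for which there are points $-1\le x_1<\dots<x_k\le1$ and indices $j_1,\dots,j_k\le m$ such that, for each $i$,
\begin{equation}\label{eq:Em}
x_i\text{ maximizes }\ x\mapsto h(x)+f[(-w,j_i)\to(x,1)]\ \text{ over }[-w,w].
\end{equation}

\begin{proposition}\label{prop:reduction}
For every $K$ there is an $m$ such that, for regular $h$,
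\begin{equation}
\P(N_T\ge k)\lesssim\P\big((W_1,\dots,W_m)\in E_m(h)\big)+R^{-K}.
\end{equation}
\end{proposition}

\begin{proof}
By (S1), $\cS(y-M,x)+2M(x-y)+M^2$ is an Airy sheet. Couple it with $\cP$ as in (S3) and set
\[
A_j(x)=R^{1/2}\Big(\cP_j\Big(\frac xR\Big)-\frac{2Mx}R\Big),\qquad L_j(x)=A[(-w,j)\to(x,1)],
\]
and $\Phi(x)=\cL(x,0;RM,T)$. A drift of order $M$ on an interval of length $2M^{-2}$ has bounded Cameron--Martin norm. Therefore (S1), (S4), \eqref{eq:CM} and Brownian scaling give
\begin{equation}\label{eq:compare}
\P\big((A_j)_{j\le m}\in E\big)\lesssim\P\big((W_j)_{j\le m}\in E\big),\qquad\P(\Phi\in E')\lesssim\P(W_1\in E')
\end{equation}
for fixed $m$ and for events $E,E'$ depending on the increments over $[-R^{1-4\eta},R^{1-4\eta}]$.

\emph{An alternative valid for all endpoints.}
We claim that almost surely, for all $y\ge-RM$ and $x>-w$, the function $g=\cL(\cdot,0;y,T)$ satisfies at least one of the following:
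\begin{itemize}
\item[(a)] for some $j<m$, $\ g(x')-g(x)\ge L_j(x')-L_j(x)$ for all $x'\ge-w$;
\item[(b)] $g(x')-g(x)\ge L_m(x')-L_m(x)$ for all $x'\ge x$.
\end{itemize}
Consider first $g=A[(s,n)\to(\cdot,1)]$ with $s<-w$. Then $g=\max_{j\le n}(c_j+L_j)$ on $[-w,\infty)$, where $c_j=A[(s,n)\to(-w,j)]$. An index $j$ which is optimal at $x$ satisfies the inequality in (a). If $j\ge m$ and $x'\ge x$, then a path from $(-w,j)$ to $(x,1)$ meets every path from $(-w,m)$ to $(x',1)$. Exchanging their final parts gives $L_j(x')-L_j(x)\ge L_m(x')-L_m(x)$, so (b) holds. There are only $m$ alternatives in (a) and (b), and each consists of non-strict inequalities. Passing to a subsequence in (S3), we obtain the claim for a dense set of $(y,x)$. Passing to a subsequence once more, we obtain it for all $(y,x)$ by continuity.

Now let $x\in[-1,1]$ be a root, attained for some $y$. Outside a negligible event, $|y|\le RM$ by Lemma~\ref{lem:local}. In case (a), $x$ maximizes $h+L_j$ over $[-w,w]$. In case (b), the monotonicity in (S1) shows that the event
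\[
\mathcal D=\big\{\exists x\in[-1,1]:\ \Phi(x')-\Phi(x)\ge L_m(x')-L_m(x)\text{ for all }x'\ge x\big\}
\]
occurs. So, up to a negligible event, $\{N_T\ge k\}\subset\{(A_j)_{j\le m}\in E_m(h)\}\cup\mathcal D$. By \eqref{eq:compare} it remains to choose $m$ with $\P(\mathcal D)\le R^{-K}$.

\emph{The probability of $\mathcal D$.}
Let $n=\lfloor\eta\log_2R\rfloor$ and $u_i=2^iw$, so that $u_n\le R^{1-4\eta}$. Staying on line $m$ until time $u_i$ gives
\[
L_m(u_{i+1})\ge A_m(u_i)-A_m(-w)+A[(u_i,m)\to(u_{i+1},1)].
\]
Hence $\mathcal D$ implies $X\le X'+X''$, where, with sums over $0\le i<n$,
\begin{align*}
X&=\sum u_i^{-1/2}A[(u_i,m)\to(u_{i+1},1)],\\
X'&=\max_{|x|\le1}\sum u_i^{-1/2}\big(\Phi(u_{i+1})-\Phi(x)\big),\\
X''&=\max_{|x|\le1}\sum u_i^{-1/2}\big(L_m(x)-A_m(u_i)+A_m(-w)\big).
\end{align*}
Let $\mu_m=\E\Lambda_m(1)$. Since the largest eigenvalue dominates the diagonal entries, $\mu_m\to\infty$. We have
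\begin{equation}\label{eq:three}
\P(\mathcal D)\le\P(X\le\tfrac23n\mu_m)+\P(X'\ge\tfrac13n\mu_m)+\P(X''\ge\tfrac13n\mu_m).
\end{equation}
Each term involves only $A_1,\dots,A_m$ or only $\Phi$, so by \eqref{eq:compare} we may estimate it for Brownian motions. In that case $\E X=n\mu_m$ by \eqref{eq:OY}. Note that
\[
\sum_iu_i^{-1/2}\le4w^{-1/2},\qquad\sum_{i,j}\frac{\min(u_i,u_j)}{\sqrt{u_iu_j}}\le6n,
\]
and that the weight of a fixed path has variance twice its duration. It follows that $\E X'$ and $\E X''$ are bounded by a constant depending only on $m$. It also follows that each of $X,X',X''$ is a supremum of centred Gaussian variables of variance at most $C_0n$, with $C_0$ independent of $m$. Gaussian concentration in \eqref{eq:three} yields $\P(\mathcal D)\lesssim e^{-c_0\mu_m^2n}$, with $c_0>0$ independent of $m$. Taking $m$ large completes the proof.
\end{proof}

\section{Ordered Brownian motions below a barrier}\label{s:bm}

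For a continuous $f:[0,\infty)\to\R$ and $a,r>0$ define
\begin{equation}\label{eq:defQ}
Q(f;a,r)=\P\big(\Lambda_k+f\le a\text{ on }[0,r]\big).
\end{equation}

\begin{proposition}\label{prop:Q}
The average $\E\,Q(\sqrt2\sigma B;a,r)$ depends on $a$ and $r$ only through $r/a^2$. As $r/a^2\to\infty$,
\begin{equation}
\E\,Q(\sqrt2\sigma B;a,r)=(r/a^2)^{-(\lambda_k(\sigma)-d)/2+o(1)}.
\end{equation}
\end{proposition}

To prove this, and for later use, we compare $Q$ with the ordering probability
\begin{equation}\label{eq:defV}
V(f;a,r)=\P\big(f\le W_1+a,\ W_1\le W_2+a,\ \dots,\ W_{k-1}\le W_k+a\ \text{ on }[0,r]\big).
\end{equation}
We also need a variant $V^*(f;r)$. It is defined by \eqref{eq:defV} with $a=1$, except that $W_i$ is given the drift $i/\sqrt r$ and the $k-1$ inequalities not involving $f$ are imposed on all of $[0,\infty)$.

\begin{lemma}\label{lem:doob}
There is a constant $C=C(k)$ such that
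\begin{equation}\label{eq:VQ}
V(f;a,2r)\le Ca^dr^{-d/2}\,Q(f;ka,r).
\end{equation}
Moreover, uniformly in $f$ and $r\ge1$,
\begin{equation}\label{eq:QV}
r^{-d/2}\,Q(f;1,r)\lesssim V^*(f;r)\lesssim V(f;1,r).
\end{equation}
\end{lemma}

\begin{proof}
The process $X_i=-W_i-(i-1)a$, $1\le i\le k$, starts at $x=(0,-a,\dots,-(k-1)a)$. Let $\tau$ be its exit time from the chamber $\{z_1>\dots>z_k\}$. Up to a null set, the event in \eqref{eq:defV} is $\{\tau>r,\ X_1+f\le a\text{ on }[0,r]\}$.

Let $\Delta(z)=\prod_{i<j}(z_i-z_j)$, and let $\zeta_1(u)>\dots>\zeta_k(u)$ be the eigenvalues of $\operatorname{diag}(x)+U(u)$. Then $\zeta$ is the Doob transform by $\Delta$ of $X$ killed at $\tau$, see~\cite{Gra99}. That is, for non-negative functionals $\Psi$ of the path on $[0,r]$,
\begin{equation}\label{eq:doob}
\E[\Psi(X);\tau>r]=\Delta(x)\,\E\left[\frac{\Psi(\zeta)}{\Delta(\zeta(r))}\right].
\end{equation}
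Here $\Delta(x)$ is a constant times $a^d$, and Weyl's inequality gives $\Lambda_k-(k-1)a\le\zeta_1\le\Lambda_k$. For every starting point $z$ in the chamber, $\P_z(\tau>r)\le C\Delta(z)r^{-d/2}$, see~\cite{DW10}. Dropping the barrier on $[r,2r]$ and using the Markov property at time $r$ together with \eqref{eq:doob}, we obtain \eqref{eq:VQ}.

For $V^*$ we have $a=1$, and $X$ has drift $\nu$ with $\nu_i=-i/\sqrt r$. By Section~5 of~\cite{BBO05}, such a process started at $z$ never leaves the chamber with probability $e^{-\langle\nu,z\rangle/2}\det(e^{\nu_iz_j/2})$. Multiply this by the Girsanov density $e^{\langle\nu,z-x\rangle/2-|\nu|^2r/4}$ at $X(r)=z$. By the Harish-Chandra--Itzykson--Zuber formula, the product is at least
\[
c\,\det(e^{\nu_iz_j/2})\ge c'\,\Delta(\nu)\Delta(z)e^{-|\nu||z|/2}.
\]
Hence \eqref{eq:doob} gives
\[
V^*(f;r)\ge c''r^{-d/2}\,\E\big[e^{-C|\zeta(r)|/\sqrt r};\ \Lambda_k+f\le1\text{ on }[0,r]\big].
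\]
The event $|\zeta(r)|>\ell^{2/3}\sqrt r$ is negligible and $e^{C\ell^{2/3}}=R^{o(1)}$. This proves the first relation in \eqref{eq:QV}. For the second one, drop the conditions after time $r$ and remove the drifts on $[0,r]$ by \eqref{eq:CM}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
The first assertion is Brownian scaling. Put $z_0=-\sqrt2B$ and $z_i=-W_i-i$. Then $\E\,V(\sqrt2\sigma B;1,r)$ is the probability that the isotropic Brownian motion $z$, started at the interior point $(0,-1,\dots,-k)$, stays in $\cK_{k,\sigma}$ up to time $r$. By~\cite{DeB87,BS97} this is asymptotic to a positive constant times $r^{-\lambda_k(\sigma)/2}$. Averaging \eqref{eq:VQ} gives the lower bound, and averaging \eqref{eq:QV} with $R=r$ gives the upper bound.
\end{proof}

We close the section with the properties of the cone exponent.

\begin{lemma}\label{lem:cone}
One has $\lambda_1=1$, $\lambda_2(\sigma)=\pi/\arctan\sqrt{1+2\sigma^2}$, $\lambda_k(0)=k^2$ and $\lambda_k(1)=k(k+1)/2$. For $k\ge2$, the function $\lambda_k$ is continuous and strictly decreasing, with limit $d+1$ at infinity.
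\end{lemma}

\begin{proof}
For $k=1$ the cone is a half-plane. For $k=2$ it is the product of a line and a wedge with inner normals $(\sigma,-1,0)$ and $(0,1,-1)$. The opening angle $\theta$ satisfies $\cos\theta=(2+2\sigma^2)^{-1/2}$, and $\lambda_2=\pi/\theta$. For $\sigma=0$ and $\sigma=1$ the harmonic functions are, up to sign,
\[
\prod_{i=1}^kz_i\prod_{1\le i<j\le k}(z_i^2-z_j^2)\qquad\text{and}\qquad\prod_{0\le i<j\le k}(z_i-z_j).
\]

Let $k\ge2$. Put $\bar z=\frac1k\sum_{i=1}^kz_i$, $\xi_i=z_i-\bar z$, $\beta=(\sigma^2+1/k)^{-1/2}$ and $v=\beta(\sigma z_0-\bar z)$. The vector $\xi$, which lies in the hyperplane $\sum\xi_i=0$, the number $v$ and one further coordinate form an isometric coordinate system of $\R^{k+1}$. In it the cone reads
\[
\{\xi_1>\dots>\xi_k,\ v>\beta\xi_1\}.
\]
Since $\xi_1>0$ on this set, the cones increase strictly as $\beta$ decreases. Strict domain monotonicity of the first Dirichlet eigenvalue shows that $\lambda_k$ is strictly decreasing in $\sigma$. The map $v\mapsto v+(\beta'-\beta)\xi_1$ takes the cone with parameter $\beta$ to the one with parameter $\beta'$. It induces a diffeomorphism of the sphere which tends to the identity in $C^1$ as $\beta'\to\beta$. By the Rayleigh principle, the eigenvalue is therefore continuous in $\beta\ge0$. At $\beta=0$ the harmonic function is $v\Delta(\xi)$, which has degree $d+1$.
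\end{proof}

\section{Coexistence bounds for random initial conditions}\label{s:random}

Theorem~\ref{thm:main} is obtained by averaging two estimates, Propositions~\ref{prop:lower} and~\ref{prop:upper}, which hold for a fixed profile $h$. They involve the two outer parts of the profile,
\begin{equation}
h^\pm(u)=h(\pm(1+u))-h(\pm1),\qquad u\ge0 .
\end{equation}

\paragraph{Lower bound.}
We let $k$ random functions at time $T$ select the endpoints $y_1,\dots,y_k$. Give $W_1,\dots,W_k$ strictly increasing drifts and define
\begin{equation}\label{eq:SH}
H_i(x)=W_1(x)+\sup_{t_{i-1}\le\dots\le t_1\le x}\ \sum_{l=1}^{i-1}\big(W_{l+1}(t_l)-W_l(t_l)\big),\qquad1\le i\le k .
\end{equation}
The functions $H_i-H_i(0)$ form a $k$-dimensional marginal of the stationary horizon, see Appendix~D of~\cite{BSS24}. Take them independent of $\cL$. By Theorem~2.1 of~\cite{BSS24} and the exchange symmetry in (S1), the functions
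\begin{equation}\label{eq:invariance}
\wt H_i(x)=\max_{y\in\R}\{\cL(x,0;y,T)+H_i(y)\}
\end{equation}
satisfy $(\wt H_i-\wt H_i(0))_{i\le k}\stackrel{\rm d}=(H_i-H_i(0))_{i\le k}$.

\begin{proposition}\label{prop:lower}
Fix $\omega\ge0$ and let $r=R^{1+3\eta}$. For regular $h$ with $|h|\le\omega$ on $[-1,1]$,
\begin{equation}\label{eq:lower}
r^{-d/2}\,Q(h^-;1,r)\,Q(h^+;1,r)\lesssim\P(\cC_T).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $W_i$ has drift $i/\sqrt r$. Let $J=[-r-1,r+1]$, which contains $[-4RM,4RM]$. Let $\mathcal G$ be the event that, for each $i$, all maximizers of $h+H_i$ over $J$ lie in $I_i$.

The same event for $\wt H$ has the same probability. Suppose that it occurs. Let $x_i$ maximize $h+\wt H_i$ over $J$, and let $y_i$ attain the maximum in \eqref{eq:invariance} at $x=x_i$. Then
\[
h+\cL(\cdot,0;y_i,T)+H_i(y_i)\le h+\wt H_i,
\]
with equality at $x_i$. So all maximizers of $h+\cL(\cdot,0;y_i,T)$ over $J$ lie in $I_i$. By Lemma~\ref{lem:local}, outside a negligible event the same is true over $\R$. This shows that $\P(\mathcal G)\lesssim\P(\cC_T)$.

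We now produce $\mathcal G$ from three independent events. Let $G_0=W_1+h$ and $G_l=W_{l+1}-W_l$ for $1\le l<k$, each shifted by a constant so as to vanish at $-1$. By \eqref{eq:SH}, up to an additive constant, $h(x)+H_i(x)$ is the supremum of
\[
\Sigma_i(t)=\sum_{l=0}^{i-1}G_l(t_l)\qquad\text{over}\quad t_{i-1}\le\dots\le t_0=x .
\]

\emph{The left event.}
Let $E_-$ be the event that $G_0\le1$ on $[-r-1,-1]$ and that $G_l\le1$ on $(-\infty,-1]$ for $1\le l<k$. The processes $Y_l(u)=W_l(-1)-W_l(-1-u)$ are independent Brownian motions with drifts $l/\sqrt r$. Since $G_0(-1-u)=h^-(u)-Y_1(u)$ and $G_l(-1-u)=Y_l(u)-Y_{l+1}(u)$, we have $\P(E_-)=V^*(h^-;r)$.

\emph{The right event.}
Let $E_+$ be the event that $W[(1,k)\to(1+u,1)]+h^+(u)\le1$ for all $u\in[0,r]$. By \eqref{eq:OY} and \eqref{eq:CM}, $Q(h^+;1,r)\lesssim\P(E_+)$.

Let $t$ be ordered as above with $t_0\in J$, and let $\bar t_l$ be the point of $[-1,1]$ nearest to $t_l$. On $E_-\cap E_+$ we have
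\begin{equation}\label{eq:clamp}
\Sigma_i(t)\le\Sigma_i(\bar t)+k+1 .
\end{equation}
Indeed, each $t_l<-1$ contributes at most $1$ to the difference. If the coordinates larger than $1$ are $t_0,\dots,t_{j-1}$, their contribution is $\sum_{l<j}(G_l(t_l)-G_l(1))$. This equals $h(t_0)-h(1)$ plus the weight of a path from $(1,j)$ to $(t_0,1)$. As $j\le k$, it is at most $1$ on $E_+$.

\emph{The middle event.}
Choose $z_i\in I_i$ and continuous functions $\psi_i$ with values in $[0,1]$, supported in $I_i$, with $\psi_i(z_i)=1$. Put
\[
g_0=\sum_{i=1}^k(k+1-i)\psi_i,\qquad g_l=2^lk\,\psi_{l+1}\quad(1\le l<k),\qquad s_i=\sum_{l<i}g_l(z_i).
\]
We claim that for $-1\le t_{i-1}\le\dots\le t_0\le1$,
\begin{equation}\label{eq:margin}
t_0\notin I_i\quad\Longrightarrow\quad\sum_{l<i}g_l(t_l)\le s_i-1 .
\end{equation}
This is clear for $i=1$. For $i\ge2$ we have $s_i=k+1-i+2^{i-1}k$. If $t_{i-1}\notin I_i$, the sum is at most $k+\sum_{l=1}^{i-2}2^lk=(2^{i-1}-1)k$. If $t_{i-1}\in I_i$, the terms with $1\le l\le i-2$ vanish, and $t_0$ lies to the right of $I_i$, so that $g_0(t_0)\le k-i$. This proves \eqref{eq:margin}.

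Let $D=2k(2\omega+1)+k+2$, and let $E_0$ be the event that $|G_l-Dg_l|\le2\omega+1$ on $[-1,1]$ for all $0\le l<k$. It occurs whenever the increments of $W$ on $[-1,1]$ lie in a certain non-empty open set which does not depend on $h$. The drifts are bounded, so $\P(E_0)\ge c>0$.

On $E_-\cap E_0\cap E_+$, relations \eqref{eq:clamp} and \eqref{eq:margin} give $\Sigma_i(t)\le\Sigma_i(z_i,\dots,z_i)-1$ whenever $t_0\in J\setminus I_i$. Thus $\mathcal G$ occurs. The three events depend on the increments of $W$ over disjoint intervals, so $\P(\mathcal G)\ge c\,V^*(h^-;r)\,\P(E_+)$. Together with \eqref{eq:QV} this proves \eqref{eq:lower}.
\end{proof}

\paragraph{Upper bound.}
By Proposition~\ref{prop:reduction} we may work with $m$ Brownian lines. There, distinct maximizers are reached by disjoint paths. No path can gain by moving onto its neighbour, and this orders their weights. Since each path changes line at most $m$ times, the weights are close to independent Brownian motions.

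\begin{proposition}\label{prop:upper}
Let $r=R^{1-6\eta}$. For regular $h$ with $|h|\le\ell$ on $[-1,1]$,
\begin{equation}\label{eq:upper}
\P(N_T\ge k)\lesssim r^{-d/2}\,Q(h^-;\ell^2,r)\,Q(h^+;\ell^2,r).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to prove the same bound for $\P((W_j)_{j\le m}\in E_m(h))$ with $m$ fixed. The constants $C$ below may depend on $m$.

Put $v_n=(1+\ell^{-4})^n$ and $J_n=[-v_{n+1},-v_n]$ for $0\le n<n_0$, where $n_0\le2\ell^5$ is the first index with $v_{n_0}\ge2r+1$. These cells lie in $[-w,-1]$, and $J_n$ has length $\ell^{-4}v_n$. Discarding a negligible event, we assume that each of $W_1,\dots,W_m$ oscillates by at most $\ell$ on $[-1,1]$ and by at most $\ell^{-1}\sqrt{v_n}$ on each $J_n$.

\emph{The paths are disjoint and ordered.}
The average $\overline W$ of the $m$ lines is independent of $(W_j-\overline W)_{j\le m}$. Hence $h(x)+W[(-w,j)\to(x,1)]$ is the sum of a Brownian motion and an independent continuous function. It therefore has almost surely a unique maximizer on $[-w,w]$, for every $j\le m$.

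On $E_m(h)$, let $\pi_i$ be a path of maximal weight from $(-w,j_i)$ to $(x_i,1)$. Call the weight of a path ending on line $1$, plus the value of $h$ at its endpoint, its \emph{score}. By \eqref{eq:Em}, $\pi_i$ has maximal score among the paths from $(-w,j_i)$ which end in $[-w,w]$. Suppose that $\pi_i$ and $\pi_{i'}$ occupy the same line at the same time. Exchanging their final parts preserves the sum of the scores, so both new paths are again optimal. Then $x_i$ and $x_{i'}$ are both maximizers for $j_i$, which forces $i=i'$. Thus the paths are disjoint.

Disjoint paths cannot change their order, and $\pi_{i-1}$ reaches line $1$ at the time $x_{i-1}<x_i$. Hence, throughout $[-w,-1]$, the path $\pi_{i-1}$ is on lines of strictly smaller index than $\pi_i$.

\emph{The constraint on the right.}
At time $-1$ the path $\pi_k$ is on a line of index at least $k$. So it occupies line $k$ at some time in $[-1,x_k]$. From there it could stay on line $k$ until time $1$ and then continue optimally to $(1+u,1)$. This cannot increase the score, and therefore
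\begin{equation}\label{eq:right}
W[(1,k)\to(1+u,1)]+h^+(u)\le C\ell,\qquad0\le u\le r .
\end{equation}
By \eqref{eq:OY}, this event has probability $Q(h^+;C\ell,r)$.

\emph{The constraint on the left.}
Let $Y_i(u)$ be the weight collected by $\pi_i$ during $[-1-u,-1]$, and put $Y_0=h^-$. At time $-1-u$, the path $\pi_i$ with $i\ge2$ could jump onto $\pi_{i-1}$ and follow it to its end. The path $\pi_1$ could jump to line $1$ and stop. Neither change increases the score, and all contributions from $[-1,1]$ are at most $C\ell$ in absolute value. Hence
\begin{equation}\label{eq:left}
Y_{i-1}\le Y_i+C\ell\quad\text{on }[0,2r],\qquad1\le i\le k .
\end{equation}

Let $l_{i,n}$ be the smallest index of a line occupied by $\pi_i$ at time $-v_n$. These numbers lie in $\{1,\dots,m\}$, are non-decreasing in $n$, and are strictly increasing in $i$. There are at most $(n_0+1)^{km}=R^{o(1)}$ arrays with these properties, so we can take a union bound over them. For a fixed deterministic array define
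\[
Z_i(u)=\sum_n\big(\text{increment of }W_{l_{i,n}}\text{ over }J_n\cap[-1-u,-1]\big).
\]
On each cell the $k$ lines used are distinct. Therefore $Z_1,\dots,Z_k$ are independent Brownian motions of variance $2$ on $[0,2r]$, and they are independent of the event \eqref{eq:right}.

Suppose that the array is the one produced by the paths. The increments of $Y_i$ and $Z_i$ then agree on every cell which contains no jump time of $\pi_i$. There are at most $2m$ other cells, and such a cell $J_n$ contributes at most $(m+1)\ell^{-1}\sqrt{v_n}$ to the difference. Thus
\[
|Y_i(u)-Z_i(u)|\le2m(m+1)\ell^{-1}\sqrt{1+u}.
\]
Put $\phi(u)=4m(m+1)\ell^{-1}(\sqrt{1+u}-1)$, $\wt Z_0=h^-$ and $\wt Z_i=Z_i+i\phi$. Then \eqref{eq:left} implies
\begin{equation}\label{eq:left2}
\wt Z_{i-1}\le\wt Z_i+C\ell\quad\text{on }[0,2r],\qquad1\le i\le k .
\end{equation}
Since $\int_0^{2r}|\phi'|^2\le C\ell^{-2}\ln(1+2r)\le C$, we can remove the shifts $i\phi$ by \eqref{eq:CM}. So the probability of \eqref{eq:left2} is $\lesssim V(h^-;C\ell,2r)$. Altogether,
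\[
\P\big((W_j)_{j\le m}\in E_m(h)\big)\lesssim V(h^-;C\ell,2r)\,Q(h^+;C\ell,r).
\]
Now apply \eqref{eq:VQ} and use that $kC\ell\le\ell^2$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\sqrt2\sigma B$. Outside a negligible event, $h$ is regular and $|h|\le\ell$ on $[-1,1]$. The processes $h^-$, $h^+$ and $h|_{[-1,1]}$ are independent, and $h^\pm$ are distributed as $\sqrt2\sigma B$. Averaging \eqref{eq:upper} and using Proposition~\ref{prop:Q}, we get with $r=R^{1-6\eta}$
\[
\P(N_T\ge k)\le r^{-d/2-(\lambda_k(\sigma)-d)+o(1)}=R^{-(1-6\eta)\alpha_k(\sigma)+o(1)}.
\]
The event $\{|h|\le1\text{ on }[-1,1]\}$ has positive probability. Averaging \eqref{eq:lower} over it gives in the same way
\[
\P(\cC_T)\ge R^{-(1+3\eta)\alpha_k(\sigma)+o(1)}.
\]
Since $\cC_T\subset\{N_T\ge k\}$ and $\eta$ is arbitrarily small, \eqref{eq:main} follows. The remaining assertions are contained in Lemma~\ref{lem:cone}.
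\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By (S1) and the symmetries of Brownian motion, the law of $\cR_1$ is translation invariant and $\cR_T\stackrel{\rm d}=T^{2/3}\cR_1$. Theorem~\ref{thm:main} therefore gives
\[
p(\eps):=\P\big(\cR_1\text{ has at least two points in }[0,\eps]\big)=\eps^{\alpha_2(\sigma)+o(1)}.
\]
The probability that a given bounded interval contains two roots within distance $\eps/2$ is $O(p(\eps)/\eps)$. This tends to $0$ because $\alpha_2(\sigma)>3/2$, so $\cR_1$ is locally finite.

By translation invariance, the expected number of roots in $[0,\eps)$ followed by a gap of length at most $\eps$ is $\eps\Gamma(\eps)$. Hence $\Gamma(\eps)\ge p(\eps)/\eps$. Conversely, at most two roots in $[0,\delta)$ are followed by a gap with length in $(\delta/2,\delta]$, and if there is one, then $[0,2\delta]$ contains two roots. Summing over $\delta=2^{-n}\eps$ gives
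\[
\Gamma(\eps)\le\sum_{n\ge0}\frac{2p(2^{1-n}\eps)}{2^{-n}\eps}=\eps^{\alpha_2(\sigma)-1+o(1)}.
\]
The claim follows from \eqref{eq:alpha2}.
\end{proof}

\section{Coexistence bounds for a deterministic initial profile}\label{s:det}

Propositions~\ref{prop:lower} and~\ref{prop:upper} allow the barrier to be exceeded by $1$ and by $\ell^2$ respectively. For Brownian data, scaling showed that this difference is irrelevant. For a fixed profile we use positive association instead.

Realize $\Lambda_k$ by \eqref{eq:OY}. For a compact interval $I$, the variable $\max_I(\Lambda_k+f)$ is a limit of increasing functions of finitely many independent increments of $W$, as one sees by linear interpolation. Harris' inequality therefore gives, for $0\le a<b<c$,
\begin{equation}\label{eq:harris}
\P(\Lambda_k+f\le0\text{ on }[a,c])\ge\P(\Lambda_k+f\le0\text{ on }[a,b])\,\P(\Lambda_k+f\le0\text{ on }[b,c]).
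\end{equation}

\begin{lemma}\label{lem:stable}
Fix a continuous $f:[0,\infty)\to\R$ with $f(0)<0$ and $f(u)=O(u^{11/20})$ as $u\to\infty$. Then, uniformly in $r>\ell^6$,
\begin{equation}\label{eq:stable}
\P(\Lambda_k+f\le\ell^3\text{ on }[1,r])\lesssim\P(\Lambda_k+f\le0\text{ on }[0,r]).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\ell^6$. Subtracting $\ell^3\min(u/s,1)$ from all lines is a shift of bounded Cameron--Martin norm. By \eqref{eq:CM}, the left-hand side of \eqref{eq:stable} is $\lesssim\P(\Lambda_k+f\le0\text{ on }[s,r])$. In view of \eqref{eq:harris}, it remains to show that $\P(\Lambda_k+f\le0\text{ on }[0,s])\ge R^{-o(1)}$.

Almost surely, $\Lambda_k+f$ is negative near $0$ and is $O(u^{11/20})$ at infinity. So there is a constant $D$ such that, with probability at least $1/2$, it stays below $\phi(u)=Du^{11/20}$ on $[0,\infty)$. Subtract $\phi$ from all lines. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
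\[
\P(\Lambda_k+f\le0\text{ on }[0,s])\ge\frac14\exp\Big(-\frac k2\int_0^s|\phi'|^2\Big)\ge\frac14e^{-C\ell^{3/5}}=R^{-o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $r$ be a fixed positive power of $R$. The largest eigenvalue of $U(1+u)-U(1)$, as a process in $u\ge0$, has the law of $\Lambda_k$. It differs from $\Lambda_k(1+u)$ by at most $\|U(1)\|$, and the event $\|U(1)\|>\ell$ is negligible. Hence
\[
q_\pm(r+1)\lesssim Q(h^\pm;\ell^2,r)\lesssim\P\big(\Lambda_k(u)+h(\pm u)\le\ell^3\text{ for all }u\in[1,r]\big).
\]
Apply Lemma~\ref{lem:stable} to a function which is negative at $0$ and equals $h(\pm u)$ for $u\ge1$. It shows that the right-hand side is $\lesssim q_\pm(r)$. Applied to $h^\pm-1$, the lemma gives $Q(h^\pm;\ell^2,r)\lesssim Q(h^\pm;1,r)$, and the reverse inequality is trivial. By \eqref{eq:q}, both $Q(h^\pm;1,r)$ and $Q(h^\pm;\ell^2,r)$ are therefore equal to $r^{-\gamma_\pm+o(1)}$.

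For large $R$ the profile $h$ is regular. Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
R^{-(1+3\eta)\alpha+o(1)}\le\P(\cC_T)\le\P(N_T\ge k)\le R^{-(1-6\eta)\alpha+o(1)},
\]
and we let $\eta\to0$.
\end{proof}

We end with two examples. First let $h(x)=c\sqrt{|x|}$ with $c\in\R$. The eigenvalues of $U(e^t)/\sqrt{2e^t}$ form a stationary process. It is the Doob transform by $\Delta$ of $k$ Ornstein--Uhlenbeck processes killed at their first collision, and $\Delta$ has decay rate $d/2$ for the killed process. Let $e_1<e_2<\cdots$ be the Dirichlet eigenvalues of $-\frac12(\partial_z^2-z\partial_z)$ on $(-\infty,-c/\sqrt2)$. The Karlin--McGregor formula shows that \eqref{eq:q} holds with $\gamma_\pm=e_1+\dots+e_k-d/2$. Thus
\begin{equation}
\alpha=2(e_1+\dots+e_k)-\frac{k(k-1)}4 .
\end{equation}
For $c=0$ one has $e_j=j-\frac12$, and we recover $\alpha_k(0)$ in \eqref{eq:values}.

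Next let $h$ be a frozen sample of $\sqrt2\sigma B$. By \eqref{eq:harris}, the variables
\[
-\ln\P\big(\Lambda_k(u)+h(\pm u)\le0\text{ for all }u\in[e^m,e^n]\,\big|\,h\big),\qquad0\le m<n,
\]
are subadditive. They are stationary and ergodic under Brownian scaling. For $m=0$ and $n=1$, a Cameron--Martin shift bounds them by $C(1+\max_{|x|\le e}h(x)^2)$, which is integrable. By Kingman's theorem, \eqref{eq:q} holds almost surely with deterministic $\gamma_+=\gamma_-$, so the quenched coexistence exponents exist as well. For $k=1$, $\gamma_\pm$ is the exponent of a Brownian motion avoiding a quenched Brownian wall, studied by Mallein and Mi\l o\'s~\cite{MM18}.

\end{document}
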